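\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\Us}{\widehat{U_q(\mathfrak{s})}}
\newcommand{\UX}{\widehat{U_q(X)}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}

\title{Dualities and modular symmetries of quantum toroidal algebras in twisted types}
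\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a braid group action on the quantum affinization of every symmetrizable Kac--Moody algebra, with no bound on the Cartan integers. We then attach a quantum toroidal algebra to each marked reduced elliptic root system of rank at least two, and prove that it does not depend on the marking. This extends the horizontal--vertical symmetries of Miki and Laurie to twisted types, where they become anti-isomorphisms between an untwisted and a twisted affinization. In every twisted type $X_N^{(r)}$, including $A_2^{(2)}$, we also obtain an action of a central extension of the congruence group $\Gamma^0(r)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Drinfeld's loop presentation of quantum affine algebras makes sense for any symmetrizable Kac--Moody algebra $\mathfrak s$, and defines its quantum affinization $\Us$. For affine $\mathfrak s$ these are the quantum toroidal algebras, which go back to Ginzburg, Kapranov and Vasserot \cite{GKV}. Such an algebra has two loop directions. Each gives a homomorphism from a quantum affine algebra, the horizontal map $h$ and the vertical map $v$, but the presentation treats the two very differently.

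Miki \cite{Mi1,Mi2} found that in type $A$ an automorphism nevertheless exchanges them. Laurie \cite{La1} constructed a braid group action on $\Us$ when all $a_{ij}a_{ji}\le3$, and used it to obtain an anti-involution exchanging $h$ and $v$ in the simply laced affine types. In \cite{La2} he also admitted edges of type $A_1^{(1)}$, extended the anti-involution to all untwisted types, and deduced an action of the universal cover of $SL_2(\Z)$. These are the strongest earlier results that we know of. The symmetries leave out every twisted type. There the horizontal algebra is twisted and the vertical one is not, so the statement itself has to change.

We prove three results. First, the braid group action exists for \emph{every} symmetrizable Cartan matrix (Theorem~\ref{braid}). Second, the algebra $U(R)$ of a marked reduced elliptic root system $R$ of rank at least two is independent of the marking (Theorem~\ref{main}). These algebras include the quantum affinizations of all twisted types of rank at least two, and twisted affinizations of the kind studied in \cite{CJKT,NW}. Exchanging the two loop directions gives a horizontal--vertical duality between the two families (Corollary~\ref{duality}). Third, in every twisted type $X_N^{(r)}$ the natural covering group of $\Gamma^0(r)\subset GL_2(\Z)$ acts on the quantum toroidal algebra (Corollary~\ref{modular}). This is the whole group of linear symmetries of the two loop directions that the root system allows.

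The proof in rank at least two involves no case analysis. We realise $U(R)$ as a fibre of a local system on the complement of the mirrors of $R$. This local system is universal among those that look like a quantum group of rank two near each intersection of two mirrors, a condition which does not mention the marking. Elliptic root systems and their markings are due to Saito \cite{Sa}. The description of paths in a mirror complement is that of van der Lek and Salvetti \cite{vdL,Sal}, and the model for our argument is the modular symmetry of double affine braid groups \cite{Ch,IS}. For the braid action we combine Lusztig's operators on modules \cite{Lu} with local finiteness of the adjoint action, as in \cite{JL}.

There are some limits to what we prove. Our symmetries do not cover the quantum affinizations of $A_1^{(1)}$ and $A_{2m}^{(1)}$, which are already treated in \cite{Mi1,Mi2,La2}. In type $A_2^{(2)}$ we obtain a marking-free description and the modular action, but no loop presentation for the transposed marking. We define twisted affinizations through the Drinfeld realization in rank two, and do not compare normalisations with \cite{CJKT,NW}.

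Section~\ref{prelim} collects the results that we quote, and Section~\ref{braidsec} constructs the braid action. Sections~\ref{affsec} and~\ref{torsec} build the local systems in the affine and toroidal settings. The symmetries are deduced in Section~\ref{symsec}, and Section~\ref{rankone} treats $A_2^{(2)}$.

\section{Preliminaries}\label{prelim}

All algebras are over $\mathbb Q(q)$, and $[x,y]_u=xy-uyx$. Let $Q$ be a lattice with an integral symmetric bilinear form, possibly degenerate. We call $a\in Q$ a \emph{root} if $(a,a)=2d>0$ and $(a,Q)\subset d\Z$. We then set $q_a=q^d$ and $\langle\mu,a^\vee\rangle=(\mu,a)/d$, and write $s_a$ for the reflection.

\begin{defn}
A \emph{$Q$-algebra} is an algebra $A$ with a homomorphism $\lambda\mapsto K_\lambda$ from $Q$ to $A^\times$ and a grading by $Q\times Q/2Q$, called \emph{weight} and \emph{parity}. We require that $K_\lambda$ has weight $0$ and parity $\lambda$, and that $K_\lambda xK_\lambda^{-1}=q^{(\lambda,\mu)}x$ for $x$ of weight $\mu$. Elements of parity $0$ are \emph{even}.

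An \emph{$a$-triple} is a triple $\tau=(E,F,K_a)$ such that $E$ and $FK_a$ are even of weights $a$ and $-a$, and $[E,F]=(K_a-K_a^{-1})/(q_a-q_a^{-1})$. An $a$-triple and a $b$-triple with $(a,b)\le0$ form a \emph{simple pair} if $[E_a,F_b]=[E_b,F_a]=0$ and the quantum Serre relations hold between them.
\end{defn}

Morphisms preserve the $K_\lambda$ and both gradings. For an isometry $w$, a map is \emph{$w$-semilinear} if it moves them by $w$ instead. The opposite algebra is a $Q$-algebra with $K_\lambda^{\rm op}=K_{-\lambda}$, and the elements $E,F$ of a triple still give a triple in it.

The \emph{quantum group} on linearly independent simple roots $\alpha_i$ is the $Q$-algebra freely generated by $\alpha_i$-triples $\tau_i=(E_i,F_i,K_i)$ forming simple pairs. We write $q_i=q_{\alpha_i}$ and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. The coproduct is $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$. The anti-involution $\sigma$ fixes $E_i,F_i$ and inverts $K_\lambda$. Lusztig's $s_i$-semilinear automorphism $T_i=T''_{i,1}$ satisfies $T_i^{-1}=\sigma T_i\sigma$ and, with $p=-a_{ij}$ for $j\ne i$,
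\begin{equation}\label{Lformula}
\begin{aligned}
T_i(E_i)&=-F_iK_i,& T_i(E_j)&=\textstyle\sum_s(-1)^sq_i^{-s}E_i^{(p-s)}E_jE_i^{(s)},\\
T_i(F_i)&=-K_i^{-1}E_i,& T_i(F_j)&=\textstyle\sum_s(-1)^sq_i^{s}F_i^{(s)}F_jF_i^{(p-s)}.
\end{aligned}
\end{equation}
We use the following facts.
\begin{enumerate}[label=(L\arabic*)]
\item In finite type, $w\alpha_i=\alpha_j$ implies $T_w(\tau_i)=\tau_j$ \cite[8.20]{Ja}.
\item Integrable modules separate the elements of a quantum group. On each of them there is an operator $\sT_i$, depending only on the action of $\tau_i$, with $\sT_i(um)=T_i(u)\sT_i(m)$. These operators satisfy the braid relations \cite[3.5.4, 37.1.2, 39.4.3]{Lu}.
\item There are scalars $c_s$, with $c_0=1$, such that on tensor products $\sT_i=(\sT_i\otimes\sT_i)\sum_{s\ge0}c_sF_i^s\otimes E_i^s$ \cite[5.3.4]{Lu}.
\end{enumerate}

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of a symmetrizable Kac--Moody algebra $\mathfrak s$. With the conventions of \cite{La1}, the algebra $\Us$ has generators $x^\pm_{i,m}$, $h_{i,r}$, $k_i^{\pm1}$, $C^{\pm1}$ ($m\in\Z$, $r\in\Z\setminus\{0\}$) and the following relations.
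\begin{enumerate}[label=(D\arabic*)]
\item $C$ is central, $[k_i,k_j]=[k_i,h_{j,r}]=0$, and $k_ix^\pm_{j,m}k_i^{-1}=q_i^{\pm a_{ij}}x^\pm_{j,m}$.
\item $[h_{i,r},x^\pm_{j,m}]=\pm\frac{[ra_{ij}]_i}{r}C^{(r\mp|r|)/2}x^\pm_{j,m+r}$ and $[h_{i,r},h_{j,s}]=\delta_{r,-s}\frac{[ra_{ij}]_i}{r}\frac{C^r-C^{-r}}{q_j-q_j^{-1}}$.
\item $[x^+_{i,m},x^-_{j,l}]=\delta_{ij}(C^{-l}\phi^+_{i,m+l}-C^{-m}\phi^-_{i,m+l})/(q_i-q_i^{-1})$.
\item $[x^\pm_{i,m+1},x^\pm_{j,l}]_{q_i^{\pm a_{ij}}}+[x^\pm_{j,l+1},x^\pm_{i,m}]_{q_i^{\pm a_{ij}}}=0$.
\item For $i\ne j$ and $p=1-a_{ij}$, the symmetrization in $m_1,\dots,m_p$ of
\[\textstyle\sum_s(-1)^s\genfrac{[}{]}{0pt}{}{p}{s}_i\,x^\pm_{i,m_1}\cdots x^\pm_{i,m_s}x^\pm_{j,l}x^\pm_{i,m_{s+1}}\cdots x^\pm_{i,m_p}\]
is zero.
\end{enumerate}
Here $\sum_{s\ge0}\phi^\pm_{i,\pm s}z^s=k_i^{\pm1}\exp(\pm(q_i-q_i^{-1})\sum_{r>0}h_{i,\pm r}z^r)$, and the other $\phi^\pm_{i,s}$ vanish.

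This is a $Q$-algebra for $Q=\bigoplus\Z\alpha_i\oplus\Z\delta$, with $\delta$ in the radical, $k_i=K_{\alpha_i}$ and $C=K_\delta$. The weight of $x^\pm_{i,m}$ is $\pm\alpha_i+m\delta$, and $x^+_{i,m}$, $x^-_{i,m}k_iC^m$, $h_{i,r}$, $h_{i,-r}C^r$ ($r>0$) are even. Fix a function $o:I\to\{\pm1\}$, called \emph{alternating} if it takes opposite values at adjacent nodes. Put
\[\tau_{i,m}=(o(i)^mx^+_{i,m},\ o(i)^mx^-_{i,-m},\ k_iC^m).\]
There are commuting automorphisms $\X_i$ with $\X_i(\tau_{j,m})=\tau_{j,m-\delta_{ij}}$. There is also a $\mathbb Q$-linear anti-involution $\Omega$ that inverts $q$ and the $K_\lambda$, and sends $x^\pm_{i,m}\mapsto x^\mp_{i,-m}$.

\begin{thm}[Beck, Damiani \cite{Be,Da1,Da2}]\label{BD}
Let $\mathfrak s$ be of finite type and $o$ alternating. Then $\tau_{j,m}\mapsto T_{\omega_j}^{-m}(\tau_j)$ is an isomorphism from $\Us$ to the untwisted quantum affine algebra. Here $T_{\omega_j}$ lifts translation by the fundamental coweight $\omega_j$ to the extended braid group. In twisted affine types, replace $\omega_j$ by its least positive multiple whose translation preserves the root system. The resulting triples give, up to signs, the generators of Drinfeld's twisted realization.
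\end{thm}

The $T_i$ in these papers differ from ours by conjugation with the automorphism that negates all $E_j$ and $F_j$. This does not affect the statement.

\section{Braid group actions}\label{braidsec}

We construct Lusztig's automorphisms in a way that requires no checking of defining relations.

\subsection{Integrable triples}

Let $\tau=(E,F,K)$ be an $a$-triple in $A$, and $\sU$ the quantum group with the single simple root $a$. Its adjoint action on $A$ is given by $E\cdot x=Ex-KxK^{-1}E$ and $F\cdot x=[F,x]K$, with $K_\lambda$ acting by conjugation. It preserves parity. Call $x$ \emph{finite} if $\sU\cdot x$ is finite dimensional. The even finite elements form a graded subalgebra $A^\tau$.

\begin{defn}
The triple $\tau$ is \emph{integrable} if $A^\tau$ and the $K_\lambda$ generate $A$.
\end{defn}

The elements $F$, $K^{-1}$ and $EK^{-1}$ are finite, and $K_{2\lambda}K^{-\langle\lambda,a^\vee\rangle}$ is invariant. So $\tau$ is integrable exactly when, for each even $x$, the element $xK^{-N}$ is finite for all large $N$. If $\tau$ and $\tau_b$ form a simple pair, then $E_b$ and $F_bK_b$ are finite by the Serre relations. In particular, the simple triples of a quantum group are integrable.

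\begin{prop}\label{T}
For each integrable $a$-triple $\tau$ in $A$ there is a unique $s_a$-semilinear automorphism $T_\tau$ of $A$ such that
\begin{equation}\label{star}
T_\tau(y)=\sum_{s\ge0}c_s\,(\sT F^s\cdot y)\,(-FK)^s\qquad(y\in A^\tau).
\end{equation}
It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $f$ is a semilinear homomorphism and $f(\tau)$ is integrable, then $fT_\tau=T_{f(\tau)}f$. Graded subalgebras containing $\tau$ and the $K_\lambda$ are stable under $T_\tau^{\pm1}$.
\item In a quantum group, $T_{\tau_i}=T_i$.
\item The triple $\tau$ is integrable in $A^{\rm op}$, and its automorphism there is $T_\tau^{-1}$.
\item If two integrable triples form a simple pair of finite type, their automorphisms satisfy the braid relation.
\end{enumerate}
\end{prop}

\begin{proof}
Uniqueness is clear. The smash product $S=A^\tau\rtimes\sU$ is a $Q$-algebra in which $\tau$ is integrable, and multiplication is a surjective morphism $S\to A$. Let $\mathcal M$ be the sum of the $S$-modules $A^\tau\otimes L$, over a separating family of integrable $\sU$-modules $L$. It is integrable over $\sU$. It is faithful over $S$, as one sees by acting on $1\otimes L$.

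For $y\in S^\tau$ the action map $(\sU\cdot y)\otimes\mathcal M\to\mathcal M$ is $\sU$-linear, so it commutes with $\sT$. By (L2) and (L3), $\sT y\sT^{-1}$ acts as the right side of \eqref{star}. Inverting (L3) gives in the same way
\begin{equation}\label{starinv}
\sT^{-1}y\sT=\sum_{s\ge0}c'_s\,(F^s\sT^{-1}\cdot y)\,E^s
\end{equation}
for certain scalars $c'_s$. Also $\sT K_\lambda\sT^{-1}=K_{s_a\lambda}$. So conjugation by $\sT$ is an $s_a$-semilinear automorphism of $S$. Every graded ideal of $S$ is generated by elements of $S^\tau$, and both formulas lie in $\sU y\sU$. Hence the automorphism and its inverse preserve the kernel of $S\to A$, and descend to $A$.

Part (a) follows from the two formulas. Part (b) follows from the same computation on integrable modules of the quantum group.

For (c), note that $A$ is generated by $\tau$, the $K_\lambda$, and the lowest weight vectors $x\in A^\tau$. These are the even homogeneous elements that commute with $F$ and satisfy the Serre relation with $E$. This condition is the same in $A^{\rm op}$, so $\tau$ is integrable there. If $x$ has weight $\mu$ and $p=-\langle\mu,a^\vee\rangle$, then \eqref{star} and \eqref{starinv} express $T_\tau^{\pm1}(x)$ as combinations of the $E^sxE^{p-s}$, with coefficients depending only on $p$ and $q_a$. In a quantum group these monomials are independent for $x=E_j$. So by (b) the coefficients are Lusztig's, and (c) follows from $T_i^{-1}=\sigma T_i\sigma$.

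For (d), let the triples $\tau,\tau'$ have roots $a,b$, and let $\sU'$ be the quantum group on $a,b$. In a $\sU'$-weight module, the vectors that are locally finite for one triple form a submodule. So $B=A^\tau\cap A^{\tau'}$ is an integrable $\sU'$-module algebra. For even $x$ we have $xK_{-2\lambda}\in B$ when $\lambda\in\Z a+\Z b$ is sufficiently dominant. Thus $B\rtimes\sU'$ maps onto $A$. As above it has a faithful module that is integrable over $\sU'$, on which $T_\tau$ and $T_{\tau'}$ are conjugation by Lusztig's operators. The braid relation holds there by (L2), and passes to $A$ by (a).
\end{proof}

\subsection{The action on quantum affinizations}

Let $\epsilon_i$ be the automorphism of $\Us$ that fixes the $K_\lambda$ and multiplies $x^\pm_{j,m}$ by $(-o(i)o(j))^{a_{ij}}$. It is the identity if $o$ is alternating.

\begin{thm}\label{braid}
For every symmetrizable $\mathfrak s$, all triples $\tau_{i,m}$ in $\Us$ are integrable. The automorphisms $\T_i=T_{\tau_{i,0}}$ restrict to Lusztig's on the zero modes, satisfy the braid relations, and obey
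\begin{equation}\label{bern}
\T_i\X_j=\X_j\T_i\quad(i\ne j),\qquad \T_i^{-1}\X_i\T_i^{-1}=\epsilon_i\,\X_i\prod_{j\in I}\X_j^{-a_{ij}}.
\end{equation}
\end{thm}

\begin{proof}
By Theorem~\ref{BD}, the generators at the node $i$ come from a quantum group of type $A_1^{(1)}$ in which $\tau_{i,0}$ is a simple triple. For $j\neq i$, the triples $\tau_{i,0}$ and $\tau_{j,m}$ form a simple pair by (D3) and (D5). So $\tau_{i,0}$ is integrable, and hence so is $\tau_{i,m}=\X_i^{-m}(\tau_{i,0})$. Proposition~\ref{T} now gives everything except the last relation, and shows that $\T_i^{\pm1}$ acts on $\tau_{j,m}$ by Lusztig's formulas.

On the generators at the node $i$, the last relation is the identity $T_1^{-1}T_\omega T_1^{-1}=T_\omega^{-1}$ in type $A_1^{(1)}$. Let $j\ne i$, $p=-a_{ij}$, $e=x^+_{i,0}$ and $e'=x^+_{i,-1}$. Define operators
\[D(y)=ey-k_iyk_i^{-1}e,\qquad D'(y)=ye'-e'k_iyk_i^{-1}.\]
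Relation (D4) gives $ee'=q_i^2e'e$, and expanding both products then shows that $DD'=D'D$. It also gives $D'(x^+_{j,m})=-D(x^+_{j,m-1})$. Therefore
\begin{align*}
[p]_i!\,\X_i\T_i^{-1}(x^+_{j,m})&=o(i)^pD'^p(x^+_{j,m})=(-o(i))^pD^p(x^+_{j,m-p})\\
&=(-o(i))^p\,[p]_i!\,\T_i(x^+_{j,m-p}).
\end{align*}
This is the relation on $x^+_{j,m}$, and applying $\Omega$ gives it on $x^-_{j,m}$.
\end{proof}

For alternating $o$ these are the defining relations of the double affine braid groups of \cite{La1}, apart from those involving diagram automorphisms. The latter permute the $\T_i$ by Proposition~\ref{T}(a).

\section{The affine situation}\label{affsec}

We now turn a quantum group into a local system, and give a criterion for recognising such local systems.

\subsection{Standard systems}

Let $V$ be a Euclidean space, $\ii=\sqrt{-1}$ and $V_\C=V\oplus\ii V$. Regard $a=(\nabla a,c_a)\in V\oplus\C$ as the complex affine function $a(z)=(\nabla a,z)+c_a$ on $V_\C$. Put $(a,b)=(\nabla a,\nabla b)$ and $s_a(z)=z-2a(z)\nabla a/(a,a)$. Let $Q\subset V\oplus\C$ be a discrete subgroup on which the form is integral.

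A \emph{root system} is a set $R\subset Q$ of roots with finitely many gradients, such that $s_a(R)=R$ and $2a\notin R$ for all $a\in R$. Its \emph{mirrors} $H_a=a^{-1}(0)$ form a locally finite arrangement, with complement $M$. The roots vanishing at a point $z$ form a finite root system $R(z)$. Let $H_a^\circ$ be the set of $z$ with $R(z)=\{\pm a\}$.

A \emph{framed system} on an open set $O\subset V_\C$ is a local system $\A$ of $Q$-algebras on $O\cap M$ together with, for each $a\in R$, a flat family of $a$-triples
\[\tau_a(z,\theta)\in\A_{z+\varepsilon e^{\ii\theta}\nabla a},\qquad(z,\theta)\in(H_a^\circ\cap O)\times\R.\]
Here $\varepsilon>0$ is small. Note that $\theta$ lies in $\R$, and the family need not be periodic. Morphisms of framed systems must preserve these triples.

A root system $\Phi$ is \emph{real} if all $c_a$ are real. Fix a chamber $\sC\subset V$, with simple roots $\alpha_s$ and Coxeter group $W$. Call a family of $\alpha_s$-triples $\tau_s$ in a $Q$-algebra $A$ \emph{admissible} if they are integrable, and $\tau_s,\tau_t$ form a simple pair whenever the order $m_{st}$ of $st$ is finite. Write $T_s=T_{\tau_s}$. The \emph{standard system} of such a family is defined by three rules.
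\begin{itemize}
\item On the convex set $w\sC+\ii V$ it is the constant algebra $A$, with its $Q$-structure twisted by $w$.
\item Transport from $w\sC+\ii V$ to $ws\sC+\ii V$ is $T_s^{-1}$ if $\im(w\alpha_s)>0$ where the path crosses the wall, and $T_s$ if $\im(w\alpha_s)<0$.
\item If $\re z$ lies in the common facet of $w\sC$ and $ws\sC$, then $\tau_{w\alpha_s}(z,0)=\tau_s$.
\end{itemize}

\begin{lem}
These rules define a framed system on $V_\C$, functorially in the admissible family. The group $W$ acts on it semilinearly, by the identity of $A$, and $w$ sends $\tau_a$ to $\tau_{wa}$.
\end{lem}

\begin{proof}
The rules define a local system where $\re z$ lies in a chamber or a facet. The rest of $M$ has real codimension at least two. On a stratum of codimension two, $\re z$ lies in a face of type $\{s,t\}$ and $\im z$ lies in a chamber $D$ of the corresponding dihedral arrangement. Move $\re z$ from $D$ to $-D$ on either side of the face. Every crossing is of the first kind, so the two transports are the inverses of the two sides of the braid relation. They agree by Proposition~\ref{T}(d), so the local system extends to $M$.

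For the framing, we must compare two facets in the wall of $a=w\alpha_s$ that meet in a face of codimension two. On the positive side of $a$ they bound chambers $w\sC$ and $wu\sC$, where $u$ has length $m_{st}-1$ in the dihedral group and $u\alpha_{s'}=\alpha_s$ for a simple reflection $s'$. The roots crossed between these chambers restrict on $H_a$ to positive multiples of one function. So along a path pushed off $H_a^\circ$ all crossings are of the same kind, and the transport is $T_u^{-1}$ or $T_{u^{-1}}$. Both send $\tau_s$ to $\tau_{s'}$ by (L1). The rest of $H_a^\circ$ has real codimension at least two, so the family extends. The other claims are immediate.
\end{proof}

\begin{defn}
A \emph{quantum local system} for $R$ is a framed system with the following property. Near each point $z$ for which $R(z)$ has rank at most two, it is isomorphic to a standard system for $R(z)$, viewed as a real root system with origin $z$.
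\end{defn}

Parallel transport identifies the germs of a framed system at nearby points with the same $R(z)$. So it suffices to check this property at one point of each connected stratum. In particular, standard systems are quantum local systems, since each stratum contains real points.

Let $\widetilde G$ be the group of pairs consisting of $g\in GL_2(\R)$, acting on $\C=\R^2$, and a homeomorphism $\tilde g$ of $\R$ with $g(e^{\ii\theta})\in\R_{>0}e^{\ii\tilde g(\theta)}$. We denote the pair by $\tilde g$. The map $g$ acts on $V_\C=V\otimes\C$, and on functions by $ga=(\nabla a,gc_a)$. A framed system $\A$ for $R$ gives a framed system $\tilde g_*\A$ for $gR$. Its fibre at $gz$ is $\A_z$ if $\det g>0$ and $\A_z^{\rm op}$ otherwise, and its triple $\tau_{ga}(gz,\tilde g(\theta))$ is $\tau_a(z,\theta)$.

\begin{lem}\label{rotate}
If $\A$ is a quantum local system, then so is $\tilde g_*\A$.
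\end{lem}

\begin{proof}
We may assume that $\A$ is standard for a finite root system with origin $0$. If $\det g>0$, join $\tilde g$ to the identity by a path $\tilde g_t$. Each $g_t$ preserves every mirror. Transport along $t\mapsto g_tz$ is therefore an isomorphism $\tilde g_*\A\cong\A$, and it preserves the triples because they are flat. It remains to treat complex conjugation, with $\tilde g(\theta)=-\theta$. This exchanges the two kinds of crossing. By Proposition~\ref{T}(c), the result is the standard system of the same family in $A^{\rm op}$.
\end{proof}

\subsection{Recognising standard systems}

In a quantum local system, let $P_\pm$ denote transport around $H_a$ from $\theta$ to $\theta\pm\pi$. The \emph{local reflection}
\begin{equation}\label{iota}
\iota_a=P_+T_{\tau_a}=P_-T_{\tau_a}^{-1}
\end{equation}
is the action of $s_a$ on the standard model near $H_a^\circ$. It is flat in $(z,\theta)$, and sends $\tau_a$ to $\tau_{-a}$. Call a system on an invariant open set \emph{reflective} if each $\iota_a$ extends to an automorphism that covers $s_a$ and sends every $\tau_b$ to $\tau_{s_ab}$. This property is preserved by $\widetilde G$. Standard systems are reflective, since $s_a$ acts as $\iota_a$ at the real points of the connected set $H_a^\circ$.

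Let $\Phi$ be real, and let $\A$ be a quantum local system on a \emph{tube} $V+\ii B$, where $B$ is a convex open neighbourhood of $0$. For each chamber $D$, let $A_D$ be the fibre over $D+\ii B$. The \emph{simple triples} of $D$ are the $\tau_a(z,0)\in A_D$, for $a$ a simple root of $D$ and $\re z$ in the corresponding facet.

\begin{lem}\label{recognise}
The simple triples of $\sC$ are admissible. The system $\A$ is isomorphic to their standard system if either
\begin{enumerate}[label=(\alph*)]
\item all $m_{st}$ are finite, or
\item $\A$ is reflective.
\end{enumerate}
\end{lem}

\begin{proof}
Two walls of a chamber with $m_{st}<\infty$ meet in a face of codimension two. The standard model at a real point of this face gives admissibility.

For adjacent chambers $D,D'$, the local reflection is an isomorphism $A_D\to A_{D'}$. By the same models, these isomorphisms compose to the identity around each face of codimension two. By the Coxeter presentation of $W$, they identify all the $A_D$ with $A_\sC$. Each of them matches the simple triples at the common wall, and at every wall meeting it in codimension two. In case (a) these are all the walls. In case (b) the isomorphism is the action of a reflection, so again all simple triples are matched. Now \eqref{iota} shows that $\A$ obeys the three rules above, and these determine it.
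\end{proof}

Call $\Phi$ \emph{imaginary} if its roots take purely imaginary values on $x_0+\ii V$ for some $x_0\in V$. The coordinate change $z=x_0+\ii z'$, $\theta=\theta'+\pi/2$ makes $\Phi$ real, and by Lemma~\ref{rotate} everything above applies. The chambers now lie in the variable $\im z$, and the tubes are $B+\ii V$ with $x_0\in B$. In both cases $U_q(\Phi)$ denotes the quantum group on the simple roots of $\Phi$.

Let $\Phi$ be imaginary and irreducible affine, with the origin a special vertex of $\sC$. Let $\alpha_0$ be the simple root not vanishing there, and $\mathsf D$ the cone on which the other simple roots $\alpha_j$ are positive. In the standard system of $U_q(\Phi)$, identify the fibre over $\mathsf D+\ii V$ with $U_q(\Phi)$ through $\mathsf D+\ii\sC$. If $\nabla a$ is a positive multiple of some $\nabla\alpha_j$ with $j\ne0$, the \emph{loop triple} $\tau_a$ is $\tau_a(z,0)$ for $\re z$ in the $j$th facet of $\mathsf D$.

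\begin{lem}\label{loop}
Let $t$ be translation by $\omega=\omega_j$, or by its multiple in Theorem~\ref{BD}. Then the loop triple of $t^m\alpha_j$ is $T_\omega^m(\tau_j)$ for all $m\in\Z$. The triple $\tau_0$ is obtained from a loop triple by applying automorphisms $T_j^{\pm1}$ with $j\neq0$. In particular, the loop triples generate $U_q(\Phi)$ as a $Q$-algebra.
\end{lem}

\begin{proof}
The loop triple of $w\alpha_s$ is obtained by transporting $\tau_s$ from $w\sC$ to $\sC$, keeping $\im z'\in-\mathsf D$. Write $t^m=w\pi$, with $\pi$ a diagram automorphism. Along a minimal gallery from $\sC$ to $w\sC$, consider the root of each wall that is positive on the side of $\sC$. Its gradient is negative if $m>0$, and positive if $m<0$. Its imaginary part therefore has the sign of $m$, and the transport back is $T_w$ or $T_{w^{-1}}^{-1}$ respectively. This gives the first claim.

For the second, choose $w$ fixing the origin such that $\nabla(w\alpha_0)$ is a positive multiple of some $\nabla\alpha_j$ with $j\neq0$. The gallery then crosses only walls through the origin. The last claim follows from Proposition~\ref{T}(a).
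\end{proof}

\section{The toroidal situation}\label{torsec}

\subsection{The algebra of an elliptic root system}

A root system $R$ spanning $Q$ is \emph{elliptic} of rank $n=\dim V$ if its gradients form an irreducible, possibly non-reduced, root system spanning $V$, and $R+\Lambda=R$ for some lattice $\Lambda\subset\C$ of rank two. It is \emph{marked} if $\Lambda\cap\ii\R\neq0$. A marking in the sense of \cite{Sa} is a rational line in $\C$. We always move this line to the imaginary axis, so a change of marking is a change from $R$ to $gR$.

Let $R$ be marked. The hyperplanes $\re a=0$ in $V$ are the walls of an irreducible affine Weyl group. Fix an alcove $\sA$, with walls indexed by a set $I$ of size $n+1$. For $J\subsetneq I$, let $F_J$ be the face lying on the walls in $J$. Set
\[O_J=\operatorname{star}(F_J)+\ii V,\qquad R_J=\{a\in R:\re a=0\text{ on }F_J\},\]
where the open star is convex. Then $R_J$ is imaginary, and $O_J$ is a tube for it that meets no other mirrors. In particular $O_\emptyset=\sA+\ii V$ lies in $M$.

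Let $R_i^+$ consist of the $a\in R_{\{i\}}$ with $\re a>0$ on $\sA$, and choose $a_i\in R_i^+$. In a framed system, the \emph{loop triple} of $a\in R_i^+$ is $\tau_a(z,0)$ for $z\in H_a\cap O_{\{i\}}$. It lies in the fibre over $O_\emptyset$.

Assume $n\ge2$. For adjacent $i,j$, the system $R_{\{i,j\}}$ is irreducible affine of rank two, so all its $m_{st}$ are finite. It has a special vertex at which the simple roots are $a_i$ and $a_j$. The loop triples of Lemma~\ref{loop} are indexed by $R_i^+\cup R_j^+$.

\begin{defn}
Let $U(R)$ be the $Q$-algebra generated by $a$-triples $\tau_a$, for $a\in\bigcup_iR_i^+$, with the following relations for $i\neq j$.
\begin{itemize}
\item If $i,j$ are adjacent, the triples indexed by $R_i^+\cup R_j^+$ satisfy all relations between the loop triples of $U_q(R_{\{i,j\}})$.
\item Otherwise, the triples indexed by $R_i^+$ commute with those indexed by $R_j^+$.
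\end{itemize}
\end{defn}

By Lemma~\ref{loop} and Theorem~\ref{BD}, this amounts to imposing Drinfeld's relations, twisted or untwisted, along each edge of the diagram. Let $X\subset V\oplus\R$ be the set of real roots of an affine Kac--Moody algebra, and write $\UX$ for its quantum affinization.

\begin{prop}\label{identify}
If $X$ has rank $n\ge2$ and is not of type $A_{2m}^{(1)}$, then $U(X+\ii\Z)\cong\UX$, with $\tau_{\alpha_j+m\ii}\mapsto\tau_{j,m}$ and $K_\ii\mapsto C$.
\end{prop}

\begin{proof}
The diagram has no odd cycle, so we may take $o$ alternating. Each of (D1)--(D5) involves at most two nodes. For adjacent nodes, $R_{\{i,j\}}$ is the untwisted affine system over the finite diagram on $\{i,j\}$, and the two sets of relations agree by Lemma~\ref{loop} and Theorem~\ref{BD}. For non-adjacent nodes, the mixed relations say that the generators at $i$ commute with those at $j$.
\end{proof}

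\subsection{A universal property}

\begin{thm}\label{universal}
Let $R$ be a marked elliptic root system of rank $n\ge2$. There is a quantum local system $\U_R$ on $V_\C$ whose fibre over $O_\emptyset$ is $U(R)$, with the generators as loop triples. It has a unique morphism to every quantum local system for $R$ on $V_\C$.
\end{thm}

\begin{proof}
Write $U=U(R)$.

\emph{Step 1: integrability.} Let $a\in R_i^+$. The algebra $U$ is generated by the images of the $U_q(R_{\{i,j\}})$ for $j$ adjacent to $i$, and by triples commuting with $\tau_a$. In each of these quantum groups, $\tau_a$ is the image of a simple triple under an automorphism. So $\tau_a$ is integrable in $U$. By Lemma~\ref{loop} and Proposition~\ref{T}(a), the images in $U$ of all three simple triples of $U_q(R_{\{i,j\}})$ are then integrable. They form an admissible family.

\emph{Step 2: the local pieces.} For $J=\{i,j\}$ adjacent, let $\A_J$ be the standard system of this family, restricted to $O_J$. Its fibre over $O_\emptyset$ is $U$, and its loop triples are the generators indexed by $R_i^+\cup R_j^+$.

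The restriction of $\A_J$ to $O_{\{i\}}$ is reflective for $R_{\{i\}}$, so it is standard by Lemma~\ref{recognise}(b). By \eqref{iota}, its two simple triples are $\tau_{a_i}$ and $T_\tau^{-1}(\tau)$, where $\tau$ is the loop triple at the next mirror of $R_{\{i\}}$. The restriction is therefore independent of $j$, and we call it $\A_{\{i\}}$.

For $J=\{i,j\}$ non-adjacent, the simple triples of $\A_{\{i\}}$ commute with those of $\A_{\{j\}}$. Let $\A_J$ be the standard system of all four on $O_J$. Finally let $\A_\emptyset$ be the constant algebra $U$. For $J'\subset J$ with $|J|\le2$ we now have isomorphisms $\A_J|_{O_{J'}}\cong\A_{J'}$ that are the identity over $O_\emptyset$. Since each $O_{J'}\cap M$ is connected, this determines them, and they are compatible with composition. They commute with $s_{a_i}$ for $i\in J'$, because its action is determined by the local reflection.

\emph{Step 3: gluing.} Any two of the $s_{a_i}$ have a common fixed point, so they satisfy the Coxeter relations. The group $W_h$ that they generate therefore acts faithfully on $\re z$, as the affine Weyl group with alcove $\sA$. The stabiliser of $F_J$ is generated by the $s_{a_j}$ with $j\in J$, and it acts on $\A_J$. Place the translate of $\A_J$ by $w\in W_h$ on $wO_J$. Two open stars meet in an open star or not at all, so by Step 2 these systems glue. We obtain a $W_h$-equivariant quantum local system on the set where $\re z$ lies in a face of codimension at most two.

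The omitted set has real codimension at least three in $V_\C$, and at least two in each mirror. So the local system and its framing extend uniquely. Every stratum with $R(z)$ of rank at most two is connected and meets the set already treated. Hence the extension $\U_R$ is a quantum local system.

\emph{Step 4: the morphism.} Let $\A$ be any quantum local system, with fibre $A$ over $O_\emptyset$. For adjacent $i,j$, it is standard on $O_{\{i,j\}}$ by Lemma~\ref{recognise}(a). So its loop triples satisfy the relations of $U_q(R_{\{i,j\}})$. For non-adjacent $i,j$, and $a\in R_i^+$, $b\in R_j^+$, choose $z\in H_a\cap H_b$ with $\re z\in F_{\{i,j\}}$. Then $R(z)=\{\pm a,\pm b\}$, and the standard model at $z$ shows that $\tau_a$ and $\tau_b$ commute. We obtain a unique morphism $f_\sA:U\to A$ preserving loop triples. By the equivariance of $\U_R$, there is likewise a unique such morphism $f_{\sA'}$ over every alcove $\sA'$.

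We claim that these agree across each wall, say the wall $i$ of $\sA$. For $j$ adjacent to $i$, both systems are standard on $O_{\{i,j\}}$ and $f_\sA$ matches their simple triples. So $f_\sA$ extends to a morphism of framed systems on $O_{\{i,j\}}$. The resulting extension over $O_{\{i\}}$ is independent of $j$. It preserves the loop triples of the neighbouring alcove $\sA'$ at the wall $i$ and at all walls adjacent to $i$. A wall $j$ not adjacent to $i$ is shared by $\sA$ and $\sA'$. For $b\in R_j^+$ there is a path in $H_b^\circ$ between the two facets whose push-off lies in $O_{\{i\}}$, so flatness shows that $\tau_b$ is preserved too. Thus the extension restricts to $f_{\sA'}$, as claimed.

We have defined a morphism outside a set of real codimension two, and it extends to $M$. It preserves $\tau_a$ at one point of the connected set $H_a^\circ$, hence everywhere. It is unique because the loop triples generate $U$.
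\end{proof}

\section{Dualities and automorphisms}\label{symsec}

The universal property in Theorem~\ref{universal} makes no reference to the marking. This gives our main result.

\begin{thm}\label{main}
Let $R$ be an elliptic root system of rank $n\ge2$, and let $\tilde g\in\widetilde G$. If $R$ and $gR$ are marked, there is a unique isomorphism $\tilde g_*\U_R\cong\U_{gR}$. In particular, $U(gR)$ is isomorphic to $U(R)$ if $\det g>0$, and to $U(R)^{\rm op}$ if $\det g<0$.
\end{thm}

\begin{proof}
By Lemma~\ref{rotate}, $\tilde g_*$ is an equivalence between the categories of quantum local systems for $R$ and for $gR$. Both $\tilde g_*\U_R$ and $\U_{gR}$ are therefore initial objects of the latter.
\end{proof}

Let $R^\top$ be the image of $R$ under $x+\ii y\mapsto y+\ii x$. Suppose that $R$ and $R^\top$ are marked, and that $R(0)$ is irreducible of rank $n\ge2$. The subsystems
\[R^h=\{a\in R:c_a\in\R\},\qquad R^v=\{a\in R:c_a\in\ii\R\}\]
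are irreducible affine. Fix $\rho\in V$ regular for $R(0)$, and choose all alcoves and chambers to contain $\varepsilon\rho$. For a small ball $B$ about $0$, the tubes $V+\ii B$ and $B+\ii V$ meet only the mirrors of $R^h$ and of $R^v$ respectively. By Lemma~\ref{recognise}(a), their simple triples define homomorphisms
\[h:U_q(R^h)\to U(R),\qquad v:U_q(R^v)\to U(R)\]
into the fibre at $\varepsilon(1+\ii)\rho$. For $R=X+\ii\Z$ these are the usual maps: $h$ sends the Chevalley generators to the zero modes, and $v$ preserves Drinfeld generators by Lemma~\ref{loop}. Transposition identifies $R^h$ with $(R^\top)^v$, and $R^v$ with $(R^\top)^h$.

\begin{cor}\label{duality}
Under these hypotheses there is an anti-isomorphism $\psi_R:U(R)\to U(R^\top)$ such that
\[\psi_Rh=v\sigma,\qquad\psi_Rv=h\sigma,\qquad\psi_{R^\top}\psi_R=\mathrm{id}.\]
It sends $K_\lambda$ to $K_{\lambda^\top}^{-1}$, and $\psi_RT_\tau\psi_R^{-1}=T_{\psi_R(\tau)}^{-1}$ for every integrable triple $\tau$.
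\end{cor}

\begin{proof}
Lift transposition by $\tilde g(\theta)=\pi/2-\theta$. This element of $\widetilde G$ has order two and fixes the point $\varepsilon(1+\ii)\rho$. Let $\psi_R$ be the isomorphism of Theorem~\ref{main} on this fibre. The horizontal simple triples are read in $V+\ii B$ at $\theta=0$, and the vertical ones in $B+\ii V$ at $\theta=\pi/2$. So $\tilde g$ exchanges them. Uniqueness gives $\psi_{R^\top}\psi_R=\mathrm{id}$, and the last claim is Proposition~\ref{T}(a),(c).
\end{proof}

We normalise an affine system $X$ of type $X_N^{(r)}$ as follows, where $\alpha$ runs over the finite root system $\mathring X$ and $m\in\Z$. Outside type $A_{2n}^{(2)}$, its roots are $\alpha+m$ for $\alpha$ short and $\alpha+rm$ for $\alpha$ long. In type $A_{2n}^{(2)}$ we take $\mathring X=B_n$. The roots are then all $\alpha+m$, together with $2\alpha+2m+1$ for $\alpha$ short.

\begin{eg}
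Let $R=X+\ii\Z$ be as in Proposition~\ref{identify}. If $X$ is untwisted, then $R^\top=R$ and we recover the anti-involution of \cite{La1,La2}. If $X$ is twisted, then $\UX$ is anti-isomorphic to the twisted affinization $U(R^\top)$, whose vertical type is $X$ and whose horizontal type is $\mathring X^{(1)}$:
\[\begin{array}{c|ccccc}
X&A_{2n-1}^{(2)}&D_{n+1}^{(2)}&E_6^{(2)}&D_4^{(3)}&A_{2n}^{(2)}\\\hline
\mathring X^{(1)}&C_n^{(1)}&B_n^{(1)}&F_4^{(1)}&G_2^{(1)}&B_n^{(1)}
\end{array}\]
One may also twist both directions. For $X$ not of type $A_{2n}^{(2)}$, the system $\{\alpha+m+\ii l:\alpha+m,\ \alpha+l\in X\}$ is its own transpose, so its algebra has a horizontal--vertical anti-involution.
\end{eg}

Let $\Gamma^0(r)$ be the group of $(g_{kl})\in GL_2(\Z)$ with $r\mid g_{12}$, and $\widetilde\Gamma^0(r)$ its preimage in $\widetilde G$. The list of roots shows that $\Gamma^0(r)$ is exactly the stabiliser of $X+\ii\Z$ in $GL_2(\R)$. For $r>1$ it does not contain the transposition, which is why the duality changes the presentation.

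\begin{cor}\label{modular}
Let $X$ be of any affine type $X_N^{(r)}$ other than $A_1^{(1)}$ and $A_{2m}^{(1)}$. Then $\widetilde\Gamma^0(r)$ acts on $\UX$, by automorphisms when $\det g=1$ and by anti-automorphisms when $\det g=-1$. The element $\tilde g$ sends $K_\lambda$ to $K_{g\lambda}^{\det g}$ and weight $\mu$ to weight $g\mu$. It fixes $x^\pm_{j,0}$ for every node $j$ of $\mathring X$.
\end{cor}

\begin{proof}
Put $R=X+\ii\Z$. By Theorem~\ref{main}, or Theorem~\ref{A22} below in type $A_2^{(2)}$, each $\tilde g$ gives a unique isomorphism $\tilde g_*\U_R\cong\U_R$. Uniqueness makes these into a group action. Pull $\U_R$ back to the half-plane of pairs $(t,\theta)$, with $t>0$ small, by $(t,\theta)\mapsto te^{\ii\theta}\rho$. The flat sections of the pullback form the algebra $\UX$. Since $\widetilde G$ preserves this family of rays, $\widetilde\Gamma^0(r)$ acts on these sections.

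For a simple root $\alpha_j$ of $\mathring X$, transport $\tau_{\alpha_j}(\cdot,\theta)$ to $te^{\ii\theta}\rho$ inside the chamber of $e^{\ii\theta}V$. This gives a flat section, and the action preserves it.
\end{proof}

\section{The case of type $A_2^{(2)}$}\label{rankone}

In rank one the mirrors are points, so there are no intersections to carry the relations. We use straight segments between mirrors instead.

Let $U=\widehat{U_q(A_2^{(2)})}$, with $(\alpha_0,\alpha_0)=8$, $(\alpha_1,\alpha_1)=2$, $(\alpha_0,\alpha_1)=-4$ and $o$ alternating. Let $R=X+\ii\Z$. In the coordinate $\zeta=2\alpha_1(z)$ we have $\alpha_0=1-\zeta$, and $O_\emptyset$ is the strip $0<\re\zeta<1$. The root $\alpha_1+m\ii$ vanishes at $-2m\ii$, and $\alpha_0+l\ii$ vanishes at $1+l\ii$. The reflections generate the group $W$ of maps $\zeta\mapsto\pm\zeta+c$ with $c\in2\Z[\ii]$.

A \emph{segment} joins two mirrors and has none in its interior. Choose roots $a,b$ vanishing at its ends that have a common argument $\theta$ along it. The segment is \emph{simple} in a quantum local system if $\tau_a(\theta)$ and $\tau_b(\theta)$, transported along it, form a simple pair. The choices do not matter. Indeed, passing to $-a$, $-b$ and $\theta-\pi$ replaces $(E,F)$ by $(-FK,-K^{-1}E)$ in both triples, and this substitution is an automorphism of the quantum group. So $\widetilde G$ carries simple segments to simple segments.

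\begin{thm}\label{A22}
There is a reflective quantum local system $\U_R$ with fibre $U$ over $O_\emptyset$ and loop triples $\tau_{i,m}$, in which all segments are simple. It has a unique morphism to every reflective quantum local system in which all segments are simple. In particular $\tilde g_*\U_R\cong\U_R$, uniquely, for all $\tilde g\in\widetilde\Gamma^0(2)$.
\end{thm}

The following lemma removes the need to check Serre relations.

\begin{lem}\label{serre}
Integrable triples with $(a,b)\le0$ and $[E_a,F_b]=[E_b,F_a]=0$ form a simple pair.
\end{lem}

\begin{proof}
Write $\tau_a=(E,F,K)$ and $T=T_{\tau_a}$. We first show that an even element $x$ of weight $\mu$ with $[F,x]=0$ and $\langle\mu,a^\vee\rangle>0$ is zero. Choose $N$ even with $y=xK^{-N}$ finite. Then $F^s\cdot y=x\,(F^s\cdot K^{-N})$ vanishes for $s>N$, so \eqref{star} gives
\[T(x)=\sum_{s\le N}c_s\,(\sT F^s\cdot y)\,(-FK)^sK^{-N}.\]
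This is finite, because $F$ and $K^{-1}$ are. It commutes with $T(F)=-K^{-1}E$, which means that $E\cdot T(x)=0$. A finite highest weight vector of negative weight is zero, so $x=0$.

Put $p=-\langle b,a^\vee\rangle$. The claim applies to $E^{p+1}\cdot E_b$ and to $T^{-1}(F^{p+1}\cdot F_bK_b)$. Their vanishing gives two of the Serre relations, and the other two follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A22}]
Let $\mathcal C$ be the category of reflective quantum local systems in which the five segments
\[\Sigma=\{[0,2\ii],\ [1,1+\ii],\ [0,1-\ii],\ [0,1],\ [0,1+\ii]\}\]
are simple. In a reflective system, $W$ preserves simplicity. We also have the following rule, by \eqref{iota}. For loop triples $\tau_a,\tau_b$, transport $\tau_{s_ab}$ back to $O_\emptyset$ through the gap next to $H_a$. The result is
\begin{equation}\label{gap}
T_{\tau_a}^{\pm1}(\tau_b)\quad\text{if }\pm\im a>0\text{ in the gap.}
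\end{equation}

\emph{Step 1: construction.} By Theorems~\ref{BD} and~\ref{braid} and Lemma~\ref{loop}, there is a standard system $\A_i$ on $O_{\{i\}}$ with fibre $U$ and loop triples $\tau_{i,m}$. Let $t(\zeta)=\zeta+2\ii$. The automorphism $\X=\X_1\X_0^{-2}$ sends each loop triple $\tau_a$ to $\tau_{ta}$, so it extends to a lift of $t$ to both $\A_i$.

By \eqref{iota} and \eqref{bern}, the element $s_{\alpha_i-\ii}s_{\alpha_i}$ acts on the fibre of $\A_i$ over $O_\emptyset$ by
\[T_{\tau_{i,-1}}T_{\tau_{i,0}}=\X_i\T_i\X_i^{-1}\T_i=\textstyle\prod_j\X_j^{a_{ij}}.\]
This is $\X^{-1}$ for $i=0$ and $\X^2$ for $i=1$. For $i=1$ we also have $s_{\alpha_1-\ii}=ts_{\alpha_1}t^{-1}$ as lifts. In both cases the lifts therefore satisfy $s_{\alpha_i}ts_{\alpha_i}=t^{-1}$. So the stabiliser $\langle s_{\alpha_i},t\rangle$ of $O_{\{i\}}$ in $W$ acts on $\A_i$, and the reflections of $R_{\{i\}}$ act in the standard way. Gluing the $W$-translates of $\A_0$ and $\A_1$ gives a reflective system $\U_R$. The two vertical segments of $\Sigma$ are simple by Theorem~\ref{BD}. Every segment crossing $O_\emptyset$ from one side to the other is simple by (D3) and (D5). Thus $\U_R\in\mathcal C$.

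\emph{Step 2: $\U_R$ is initial in $\mathcal C$.} Let $\A\in\mathcal C$, with fibre $A$ over $O_\emptyset$. By Lemma~\ref{recognise}(b), it is standard on each $O_{\{i\}}$. The vertical segments are simple, so the loop triples define elements $x^\pm_{i,m},h_{i,r}\in A$ satisfying all relations at a single node. We verify the mixed relations for $y_m=x^+_{1,m}$. Those for $x^-_{1,m}$ follow in the same way.

The $W$-translates of the other three segments give $[y_m,x^-_{0,l}]=0$ for $|2m-l|\le1$. Apply \eqref{gap} in two ways to the gap between $1+l\ii$ and $1+(l+1)\ii$. This gives $T_{\tau_{0,l+1}}(\tau_{1,m})=T_{\tau_{0,l}}^{-1}(\tau_{1,m+1})$. Whenever both pairs are simple, \eqref{Lformula} turns this into
\begin{equation}\label{quad}
[x^+_{0,l+1},y_m]_{q^{-4}}+[y_{m+1},x^+_{0,l}]_{q^{-4}}=0.
\end{equation}
This is the case for $l=-2m-1$ and $l=-2m-2$. Both $y_m$ and $y_{m+1}$ commute with $x^-_{0,2m+1}$. Bracketing these two instances of \eqref{quad} with it gives (D2) for $[h_{0,1},y_m]$ and $[h_{0,-1},y_{m+1}]$.

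Hence $\ad h_{0,\pm1}$ sends $[y_m,x^-_{0,l}]$ to a combination of $[y_{m\pm1},x^-_{0,l}]$ and $[y_m,x^-_{0,l\pm1}]$ with invertible coefficients. So if this commutator vanishes for $2m-l=e$ and $2m-l=e\mp1$, it vanishes for $2m-l=e\pm2$. By induction it always vanishes, which is (D3). By Lemma~\ref{serre}, all pairs $\tau_{0,l},\tau_{1,m}$ are simple, and so (D4) holds in full.

For $i\ne j$, bracket (D4) with the $x^-_{i,l}$. This gives
\[[\phi^+_{i,s+1},x^+_{j,m}]_{q^{-4}}+[x^+_{j,m+1},\phi^+_{i,s}]_{q^{-4}}=0\qquad(s\ge0)\]
and its analogue for $\phi^-$. These are the relations for $[h_{i,r},x^+_{j,m}]$ in generating series form. Thus $\ad h_{i,r}$ agrees with $([ra_{ij}]_i/[2r]_j)\ad h_{j,r}$ on the generators at the node $j$, which gives the rest of (D2).

Finally, view the left side of (D5) as a linear function $S(f,l)$ of a symmetric Laurent polynomial $f$ in $1-a_{ij}$ variables. We know that $S(1,l)=0$ for all $l$. The operator $\ad h_{i,r}$ sends $S(f,l)$ to a combination of $S(p_rf,l)$ and $S(f,l+r)$, where $p_r$ is a power sum and the first coefficient is invertible. The $p_r$ with $r\ne0$ generate all symmetric Laurent polynomials, so (D5) follows.

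We obtain a unique morphism $U\to A$ preserving loop triples. It extends over $O_{\{0\}}$ and $O_{\{1\}}$ by functoriality, and then everywhere by equivariance under $s_{\alpha_0}$ and $s_{\alpha_1}$.

\emph{Step 3: four more segments are simple in $\U_R$.} By \eqref{gap}, their end triples in the fibre $U$ are as follows.
\[\begin{array}{c|c|c}
\text{segment}&\text{left triple}&\text{right triple}\\\hline
{[-1,\,1+\ii]}&\T_1(\tau_{0,0})&\tau_{0,1}\\
{[-1,\,2+2\ii]}&\T_1(\tau_{0,0})&T_{\tau_{0,1}}^{-1}(\tau_{1,0})\\
{[-2,\,2+2\ii]}&\T_1\T_0(\tau_{1,0})&T_{\tau_{0,1}}^{-1}(\tau_{1,0})\\
{[-1+\ii,\,1+\ii]}&\T_1(\tau_{0,-1})&\tau_{0,1}
\end{array}\]
By Lemma~\ref{serre} and the anti-involution $\Omega$, it suffices to show that the $E$ of each left triple commutes with the $F$ of the right one.

Use the adjoint action of $\tau_{1,0}=(E,F,K)$. Put $f=x^-_{0,-1}$, $Z_s=E^s\cdot x^+_{0,0}$ and $D_s(x)=Ex-q^sxE$. The operators $D_s$ commute with each other and with $\ad f$, and $D_s(k_0^{-1}x)=q^{-4}k_0^{-1}D_{s+4}(x)$. Since $[x^+_{0,0},f]=k_0^{-1}h_{0,-1}$, we get
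\[[Z_2,f]=D_{-2}D_{-4}(k_0^{-1}h_{0,-1})=q^{-8}k_0^{-1}D_2D_0(h_{0,-1}).\]
Here $D_0(h_{0,-1})$ is a central multiple of $y_{-1}$, and $D_2(y_{-1})=0$ by (D4). So $[Z_s,f]=0$ for all $s\ge2$. As $\T_1(x^+_{0,0})$ is proportional to $Z_4$, this settles the first row.

By \eqref{Lformula}, $\T_1\T_0(E)=F\cdot\T_1(x^+_{0,0})$ is proportional to $Z_3$, and $T_{\tau_{0,1}}^{-1}(F)=\pm(fF-q^4Ff)$. We have $[F,Z_s]=\kappa_sZ_{s-1}K^{-1}$ for scalars $\kappa_s$, and $K^{-1}f=q^{-4}fK^{-1}$. For $s=3,4$ it follows that
\[[fF-q^4Ff,\,Z_s]=\kappa_s\,[f,Z_{s-1}]K^{-1}=0.\]
This settles the second and third rows.

In the last row, $[x^+_{0,-1},f]$ is a combination of $k_0^{-1}h_{0,-2}$ and $k_0^{-1}h_{0,-1}^2$ with central coefficients. By (D2) and (D4), $D_2D_0$ sends both $h_{0,-2}$ and $h_{0,-1}^2$ to central multiples of $y_{-1}^2$, and $D_4(y_{-1}^2)=0$. So $[E^4\cdot x^+_{0,-1},f]=0$, as required.

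\emph{Step 4: conclusion.} The group $\Gamma^0(2)$ is generated by complex conjugation and the matrices
\[u=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad g=\begin{pmatrix}-1&2\\-1&1\end{pmatrix},\qquad\text{where }g^2=-1.\]
Up to $W$, conjugation and $u^{\pm1}$ send $\Sigma$ to segments treated in Step 1. Also up to $W$, the set $g^{\pm1}\Sigma$ consists of $[0,1]$, $[0,1+\ii]$ and the first three segments of Step 3. All of these are simple in $\U_R$, and hence, by Step 2, in every object of $\mathcal C$. So $\widetilde\Gamma^0(2)$ acts on $\mathcal C$ by equivalences, and preserves its initial object $\U_R$.

Finally, $\Gamma^0(2)$ moves every rational direction to the horizontal or the vertical one. Every segment is therefore equivalent, under $\Gamma^0(2)$ and $W$, to one of $[0,2\ii]$, $[1,1+\ii]$, $[0,1]$ and $[-1+\ii,1+\ii]$. These four are simple in $\U_R$, so all segments are.
\end{proof}

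\begin{thebibliography}{CJKT}
\bibitem[Be]{Be} J. Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. 165 (1994).
\bibitem[Ch]{Ch} I. Cherednik, \emph{Double affine Hecke algebras}, Cambridge University Press, 2005.
\bibitem[CJKT]{CJKT} F. Chen, N. Jing, F. Kong and S. Tan, \emph{Twisted quantum affinizations and quantization of extended affine Lie algebras}, arXiv:2006.14783.
\bibitem[Da1]{Da1} I. Damiani, \emph{Drinfeld realization of affine quantum algebras: the relations}, Publ. RIMS 48 (2012).
\bibitem[Da2]{Da2} I. Damiani, \emph{From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. RIMS 51 (2015).
\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, \emph{Langlands reciprocity for algebraic surfaces}, Math. Res. Lett. 2 (1995).
\bibitem[IS]{IS} B. Ion and S. Sahi, \emph{Double affine Hecke algebras and congruence groups}, Mem. Amer. Math. Soc. 268 (2020).
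\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, American Mathematical Society, 1996.
\bibitem[JL]{JL} A. Joseph and G. Letzter, \emph{Local finiteness of the adjoint action for quantized enveloping algebras}, J. Algebra 153 (1992).
\bibitem[La1]{La1} D. Laurie, \emph{Automorphisms of quantum toroidal algebras from an action of the extended double affine braid group}, arXiv:2304.06773.
\bibitem[La2]{La2} D. Laurie, \emph{Tensor products, $q$-characters and $R$-matrices for quantum toroidal algebras}, arXiv:2503.08839.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Mi1]{Mi1} K. Miki, \emph{Toroidal braid group action and an automorphism of toroidal algebra $U_q(sl_{n+1,tor})$ $(n\ge2)$}, Lett. Math. Phys. 47 (1999).
\bibitem[Mi2]{Mi2} K. Miki, \emph{Quantum toroidal algebra $U_q(sl_{2,tor})$ and $R$ matrices}, J. Math. Phys. 42 (2001).
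\bibitem[NW]{NW} A. Negu\c{t} and K. Wang, \emph{Folding shuffle algebras and twisted $q$-characters}, arXiv:2606.02471.
\bibitem[Sa]{Sa} K. Saito, \emph{Extended affine root systems I}, Publ. RIMS 21 (1985).
\bibitem[Sal]{Sal} M. Salvetti, \emph{Topology of the complement of real hyperplanes in $\C^N$}, Invent. Math. 88 (1987).
\bibitem[vdL]{vdL} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, thesis, Nijmegen, 1983.
\end{thebibliography}

\end{document}
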